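# Logarithmic Enhancement of the Correlation-Induced Condensate in a Trapped Bose Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A harmonically trapped Bose gas holding the mean-field critical number of atoms contains a small condensed fraction $f_0$. The accepted weak-coupling law is $f_0\propto(a/\lambda_0)^4$, with $a$ the scattering length and $\lambda_0$ the thermal wavelength. We show that the asymptotic law is instead $f_0\propto(a/\lambda_0)^4\ln^{5/2}(\lambda_0/a)$. Within the local density approximation we prove this law, with its exact coefficient, for the lattice classical-field model. For the quantum gas we use effective field theory to obtain the first three terms of the expansion in the logarithm, with no experimental input.

---

Mean-field (MF) theory describes a weakly interacting gas well, except near a phase transition. A clean way to isolate what it misses is to study a quantity that it sets to zero. One such quantity is the condensed fraction $f_0$ of a trapped Bose gas whose atom number $N$ equals the MF critical value $N_c^{\rm MF}$.

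Critical correlations in a dilute gas are described by a classical field [1], whose critical parameters [2] and scaling functions [3] are known from Monte-Carlo (MC) simulations. In a trap the leading shift of the transition is a MF effect [4], while the next order contains a logarithm [5,6]. Building on Holzmann and Baym [7], Smith *et al.* [8] predicted $f_0\propto(a/\lambda_0)^4$ and measured an exponent $3.9\pm0.4$. Their theoretical prefactor used the measured shift of the transition, and they noted logarithmic corrections without including them in $f_0$.

Rigorous results do not yet reach this quantity. For the quantum gas they give upper bounds on $T_c$ [9] and condensation at low temperature [10]. For classical fields they give long-range order [11], control of the normal phase [12], and finer results for one-component fields [13].

In this Letter we show that in a wide trap, as $a/\lambda_0\to0$,

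$$
f_0=\frac{2^{29/2}\pi^2}{15\,\zeta(3)}\Big(\frac a{\lambda_0}\Big)^4\Big[\ell^{5/2}+\frac{45\pi}{64}\,\ell^2+\Big(3.22-\frac54\ln\ell\Big)\ell^{3/2}+O(\ell\ln\ell)\Big],
\tag{1}
$$

where $\ell=\ln(\lambda_0/a)-3.95$. Thus $f_0/(a/\lambda_0)^4$ has no finite limit. For the lattice model simulated in [3] we prove the leading term as a theorem. For the quantum gas, Eq. (1) rests on the standard matching to a classical field and on perturbation theory, and we do not claim a mathematical proof. The local density approximation (LDA) is used throughout.

We begin with a scaling argument, then prove the theorem, and finally compute the constants for the atomic gas and discuss the experiment.

Set $\hbar^2/2m=k_BT=1$ and $\varepsilon=a/\lambda_0$. To leading order the coupling is $g=8\pi a=16\pi^{3/2}\varepsilon$. Define

$$
\nu=\mu-\mu_c^{\rm MF},\qquad L=\ln\frac1g,\qquad \sigma=\frac{g^2L}{8\pi^2}.
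$$

Near the transition the propagator is $1/4\pi r$ for $1\ll r\ll1/g$. The second-order self-energy $-2g^2\int d^3r\,(4\pi r)^{-3}$ therefore moves the transition to $\nu\simeq-\sigma$ [5]. The critical region has width only of order $g^2$.

Most trapped atoms sit where the correlation length is of order $\lambda_0$, and their self-energy has no large logarithm. The condition $N=N_c^{\rm MF}$ hence fixes the central value $\nu_0=O(g^2)$. This puts the centre a distance $\sigma\gg g^2$ inside the ordered phase. The condensate has density $\sigma/g$ and radius proportional to $\sqrt\sigma$, so $N_0\propto g^4L^{5/2}$.

The quartic law would follow if the central density equalled $n_c^{\rm MF}$ up to $O(g)$. In fact it exceeds $n_c^{\rm MF}$ by about $\sigma/g$.

To make this argument rigorous, take a complex field on a periodic cubic lattice of even side and volume $\Omega$, with weight

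$$
e^{-(\psi,-\Delta\psi)-V_0(\psi)},\qquad
V_0=\sum_x\Big[\frac g2|\psi_x|^4-\mu|\psi_x|^2-h(\psi_x+\bar\psi_x)\Big].
$$

The field $h\ge0$ is auxiliary. Let $\Phi=\Omega^{-1}\sum_x\psi_x$ and $n=\langle|\psi_x|^2\rangle$. At $h=0$, let $n(\nu)$ and $n_0(\nu)$ be the upper limits of $n$ and $\langle|\Phi|^2\rangle$ as $\Omega\to\infty$. Our bounds hold for all limit points.

Write $e(p)$ for the symbol of $-\Delta$, and set

$$
I(z)=\int\frac{d^3p}{(2\pi)^3}\frac1{e(p)+z},\qquad W=I(0).
$$

Then $\mu_c^{\rm MF}=2gW$, and for $\nu\le0$ the MF density solves $n_{\rm MF}=I(2gn_{\rm MF}-\mu)$. The LDA defines

$$
N-N_c^{\rm MF}=\kappa\!\int_0^\infty\!\!\sqrt u\,[n(\nu_0-u)-n_{\rm MF}(-u)]\,du,\qquad
N_0=\kappa\!\int_0^\infty\!\!\sqrt u\,n_0(\nu_0-u)\,du,
\tag{2}
$$

with $\kappa=2\pi(2/m\omega^2)^{3/2}$ and $\omega$ the trap frequency. For a classical field only the difference of atom numbers is finite.

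**Theorem.** *There is a constant $\Gamma_0$ such that, for each fixed $\Gamma\ge\Gamma_0$ and all small $g$,*

$$
n_0=\frac{(\nu+\sigma)_+}{g}+O(gL^{5/6})\quad\text{for }|\nu|\le\Gamma g^2L,
\tag{3}
$$

*and $n_0=0$ for $\nu\le-\Gamma_0g^2L$. The equation $N=N_c^{\rm MF}$ has a unique solution. It satisfies $\nu_0=O(g^2)$ and*

$$
N_0=\frac{4\kappa}{15}\,\frac{\sigma^{5/2}}g\,\big[1+O(L^{-1/6})\big].
\tag{4}
$$

We use two published inequalities. The first is Gaussian domination [11]: if $\sum_xf_x=0$, then

$$
\big\langle e^{2\,{\rm Re}(f,\psi)}\big\rangle\le e^{(f,(-\Delta)^{-1}f)}.
\tag{5}
$$

The second is the first-order skeleton inequality for two-component fields [12]. At $h=0$, with $G(x-y)=\langle\psi_x\bar\psi_y\rangle\ge0$ and an absolute constant $C$,

$$
\langle|\psi_x|^2\psi_x\bar\psi_y\rangle\ge2nG(x-y)-Cg\,(G^3*G)(x-y).
\tag{6}
$$

We also use the Polchinski flow [14], and the idea of solving it approximately and estimating the remainder [15]. Here Eq. (5) supplies the moment bounds that close this estimate in the ordered phase.

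Below, $\lesssim$ denotes a bound valid for all large $\Omega$, with a constant depending only on $\Gamma$ and on the order of any moment involved. For a translation-invariant random field, $\|Y\|_q=\langle|Y_x|^q\rangle^{1/q}$. The proof has seven steps.

(i) We first collect some exact bounds. Let

$$
J=\partial V_0/\partial\bar\psi,\qquad \xi=-\Delta\psi+J,\qquad z=2gn-\mu=2g(n-W)-\nu .
$$

For unitary Fourier components, integration by parts gives $\langle\xi_p\bar\psi_p\rangle=1$ and $\langle|\xi_p|^2\rangle=e(p)+z$. In particular $z\ge0$. With $\hat G(p)=\langle|\psi_p|^2\rangle$, the Cauchy–Schwarz inequality and Eq. (5) yield

$$
\frac1{e+z}\le\hat G\le\frac1e,\qquad \langle|J_p|^2\rangle=z-e(1-e\hat G)\le z.
\tag{7}
$$

Sum over momenta and use $W-I(z)\lesssim\sqrt z$. As $\Omega\to\infty$,

$$
n\ge I(z),\qquad 0\le\langle|\Phi|^2\rangle-(n-W)\lesssim\sqrt z.
\tag{8}
$$

Summing $\langle\xi_p\bar\psi_p\rangle=1$ also gives $gn^2\le1+\mu n+h\sqrt n$.

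Now take $|\nu|\le2\Gamma g^2L$ and $0<h\le g^{5/2}L^{3/2}$, at a point where the infinite-volume pressure $P(\nu,h)$ is differentiable in $h$. As a function of a complex source, $P$ is convex and rotation invariant. The exponential Chebyshev inequality therefore gives $\Phi\to M=\frac12\partial_hP\ge0$ in every $L^q$. Put

$$
\Lambda=L+M^2/g .
$$

The preceding bounds imply $z\lesssim g^2\Lambda$ and $M^2\le n\lesssim g^{-1/2}$, so $\Lambda\lesssim g^{-3/2}$.

(ii) Next we integrate out short distances. Let $Q_t=e^{t\Delta}$ and $K_t=\int_0^tQ_\tau d\tau$. For a Gaussian field $\eta_t$ of covariance $K_t$, define

$$
e^{-V_t(\phi)}=\mathbb E\,e^{-V_0(\phi+\eta_t)},\qquad F_t=\partial V_t/\partial\bar\phi .
$$

Decompose the free field $\psi$ into a field $\phi_t$ of covariance $Q_t(-\Delta)^{-1}$, with flat measure on its zero mode, and independent increments of covariance $Q_\tau d\tau$, $\tau<t$. Weight the joint law by $e^{-V_0(\psi)}$.

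Gaussian conditioning shows that $\phi_t$ equals $Q_t\psi$ plus an independent Gaussian field of covariance $Q_tK_t$. Also,

$$
F_t(\phi_t)=\langle J\,|\,\phi_t\rangle .
\tag{9}
$$

Let $\mathcal L_t=\sum_{xy}Q_t(x-y)\partial_{\phi_x}\partial_{\bar\phi_y}$, and let $DA[v]$ denote the derivative of $A$ in the direction $v$. For any smooth family of polynomial fields $A_t(\phi)$ with $A_0=J$,

$$
A_t-F_t=\int_0^t\big\langle(\partial_\tau-\mathcal L_\tau)A_\tau+DA_\tau[Q_\tau F_\tau]\,\big|\,\phi_t\big\rangle\,d\tau .
\tag{10}
$$

To verify this, differentiate $\langle A_\tau|\phi_t\rangle=e^{V_t}\exp(\int_\tau^t\mathcal L)(e^{-V_\tau}A_\tau)$ in $\tau$, using $(\partial_\tau-\mathcal L_\tau)e^{-V_\tau}=0$.

We label scales by $k=(1+t)^{-1/2}$ and stop at $k_*=\min(1,g\Lambda^{2/3})$. By step (i), $k_*$ is comparable to $g\Lambda^{2/3}$. With $w_t=W-K_t(0)$, standard heat-kernel estimates give

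$$
|w_t|\lesssim k,\qquad\sum_xK_t=t,\qquad\sum_xK_t^2\lesssim\frac1k,\qquad\sum_xK_t^3=\frac{\ln(1/k)}{16\pi^2}+O(1).
\tag{11}
$$

Put $b^2=k+g\Lambda$. Applying Eq. (5) to the nonzero modes of $Q_t\psi$, we have for $k_*\le k\le1$

$$
\|\phi_t-M\|_q\lesssim\sqrt k,\qquad\|\phi_t\|_q\lesssim b,\qquad b^2/k\lesssim\Lambda^{1/3}.
\tag{12}
$$

(iii) We choose $A=A'+A''$ from second-order perturbation theory. With $U_t=\frac g2|\phi|^4-2gw_t|\phi|^2$, set

$$
A'=g(|\phi|^2-2w_t)\phi,\qquad A''=-h-\nu\phi+\partial V''/\partial\bar\phi,
$$

$$
V''=-\frac12\sum_{i+j\ge1}\frac1{i!\,j!}\sum_{xy}K_t(x-y)^{i+j}\,\partial^i\bar\partial^jU_t(\phi_x)\,\bar\partial^i\partial^jU_t(\phi_y).
$$

By Wick's theorem, $V''$ is minus half the variance of $\sum_xU_0(\phi_x+\eta_{t,x})$. Consequently $A_0=J$ and

$$
(\partial_t-\mathcal L_t)A'=0,\qquad(\partial_t-\mathcal L_t)A''=-DA'[QA'].
\tag{13}
$$

The terms with $i+j=4$ are constant. Separating those with $i+j=3$ gives

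$$
A''=-h-\nu\phi-2g^2K_t^3*\phi+B .
$$

Here $B$ has terms of degree five with kernel $g^2K_t$, and of degree three with kernel $g^2K_t^2$, counting $w_t$ as degree two. Hölder's inequality and Eqs. (11) and (12) give

$$
\|A'\|_q\lesssim gb^3,\qquad\|B\|_q\lesssim g^2b^5/k^2,\qquad\|A''\|_q\lesssim g^2\Lambda b\le gb^3.
$$

In the same way, for any translation-invariant random field $v$,

$$
\|DA'[v]\|_1\lesssim gb^2\|v\|_{4/3},\qquad\|DA''[v]\|_1\lesssim g^2\Lambda\|v\|_{4/3}.
$$

(iv) We now bound the remainder $R=A-F$. By Eqs. (10) and (13),

$$
R_t=\int_0^t\big\langle H_\tau-DA_\tau[Q_\tau R_\tau]\,\big|\,\phi_t\big\rangle d\tau,\qquad H=DA''[QA]+DA'[QA''].
$$

Step (iii) gives $\|H\|_1\lesssim g^3\Lambda b^3$. Equations (7) and (9) give $\|QF\|_2\le\|QJ\|_2\lesssim\sqrt z\,k^{3/2}$, and hence the crude bound

$$
\|QR\|_2\lesssim\theta:=g\sqrt\Lambda\,k^{3/2}+gb^3.
$$

Since $Q$ is a probability kernel, interpolation yields $\|QR\|_{4/3}\lesssim(\theta\|R\|_1)^{1/2}$.

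Define $\rho=g^3\Lambda b^3/k^2$ and $s=gb^2/k^2$. Using $|dt|=2k^{-3}|dk|$, we obtain

$$
\|R_t\|_1\lesssim\int_k^1\Big[\rho+s\sqrt{\theta\,\|R\|_1}\Big]\frac{dk'}{k'} .
$$

By Eq. (12),

$$
\frac{s^2\theta}\rho=\frac b{\sqrt{\Lambda k}}+\frac{b^4}{\Lambda k^2}\lesssim1 .
$$

Moreover $\sqrt k\,\rho$ decreases with $k$, so $\int_k^1\rho\,dk'/k'\le2\rho(k)$. The finite number $Z=\sup_{k_*\le k\le1}\|R\|_1/\rho$ thus obeys $Z\lesssim1+\sqrt Z$. Therefore

$$
\|R_t\|_1\lesssim g^3\Lambda b^3/k^2 .
\tag{14}
$$

(v) This determines the equation of state. Integration by parts and translation invariance give $\langle F_t\rangle=\langle J\rangle=0$, so $\langle A_t\rangle=\langle R_t\rangle$. Expand $A'$ around $M$. The linear terms have vanishing mean as $\Omega\to\infty$, leaving

$$
\langle A_t\rangle=gM^3-\Big(\nu+2g^2\sum_xK_t^3\Big)M-h+O\big(gbk+g^2b^5/k^2\big).
$$

At $k=k_*$, both errors and the bound (14) are $O(g^{5/2}\Lambda^{7/6})$. Also $2g^2\sum K_t^3=\sigma+O(g^2\ln\Lambda)$. In terms of $y=M^2/g$, $x=(\nu+\sigma)/g^2$ and $\hat h=hg^{-5/2}$,

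$$
\big|\sqrt y\,(y-x)-\hat h\big|\lesssim(L+y)^{7/6}.
\tag{15}
$$

Since $|x|\lesssim L$ and $\hat h\le L^{3/2}$, this forces $y\lesssim L$. The left side of Eq. (15) is then at most $C_1L^{7/6}$, with $C_1$ independent of $h$.

By Fubini's theorem, we can choose $\hat h$ between $2C_1L^{7/6}$ and $3C_1L^{7/6}$ so that $\partial_hP$ exists for almost every $\nu$. Then

$$
0<\sqrt y\,(y-x)\le4C_1L^{7/6}.
$$

The left inequality selects the ordered branch, $y>x_+$. The right one gives $(y-x_+)^{3/2}\lesssim L^{7/6}$. By Eq. (8), for almost every $\nu$,

$$
\partial_\nu P(\nu,h)=W+gx_++O(gL^{7/9}).
$$

To remove the field, note that convexity in $h$ gives

$$
0\le P(\nu,h)-P(\nu,0)\le2hM\lesssim g^3L^{5/3}.
$$

Convexity in $\nu$ places the zero-field density between the left and right difference quotients of $P(\nu,0)$. Taking their step to be $g^2L^{5/6}$ gives

$$
n(\nu)-W=(\nu+\sigma)_+/g+O(gL^{5/6}).
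\tag{16}
$$

Thus $z\lesssim g^2L$ at $h=0$, and Eq. (8) proves Eq. (3).

(vi) On the normal side we use a continuity argument in the manner of [12]. At $h=0$, inserting Eq. (6) in $\langle\xi_x\bar\psi_y\rangle=\delta_{xy}$ gives

$$
(-\Delta+z)G\le\delta+Cg^2\,G^3*G .
\tag{17}
$$

With $\chi=\sum_xG$, it follows that $z\chi\le1+Cg^2\chi\sum_xG^3$. Also,

$$
\hat G\le\min(\chi,1/e)\le\frac2{e+1/\chi}.
$$

Evaluating $\sum G^3$ in Fourier space, we find $\sum G^3\lesssim L$ whenever $\chi\le g^{-2}$.

If $\chi=g^{-2}$, then $z\lesssim g^2L$. Equation (7) gives $-\nu\le z+O(g\sqrt z)$, so in that case $-\nu\lesssim g^2L$. In finite volume $\chi$ is continuous in $\nu$ and vanishes as $\nu\to-\infty$. Hence $\chi<g^{-2}$ for all $\nu\le-\Gamma_0g^2L$, if $\Gamma_0$ is large enough. There $n_0=\lim\chi/\Omega=0$.

On this half-line $z\ge|\nu|/2$. Enlarging $\Gamma_0$ if necessary, we get $\chi\le2/z$, and so $\hat G\le4/(e+z)$. Convolve Eq. (17) with the positive kernel $C_z=(-\Delta+z)^{-1}$ and evaluate at the origin:

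$$
n\le I(z)+O\big(g^2E(z)\big),\qquad E(z)=\sum_xC_z^3\,\sum_xC_z^2 .
$$

The function $E$ is decreasing. It is $O(z^{-1/2}\ln(2/z))$ for $z\le1$ and $O(z^{-5})$ for $z\ge1$.

For all $\nu\le0$, the bound $n\ge I(2gn-\mu)$ implies $n\ge n_{\rm MF}$, and hence $I(z)\le n_{\rm MF}$. Together with Eq. (16), this gives

$$
0\le n-n_{\rm MF}\lesssim
\begin{cases}g^2E(|\nu|/2),&\nu\le-\Gamma_0g^2L,\\ gL,&-\Gamma_0g^2L\le\nu\le0.\end{cases}
\tag{18}
$$

(vii) Finally we integrate over the trap. For $\nu_0\le0$, replacing $n$ by $n_{\rm MF}$ in Eq. (2) changes the integral by $O(g^2)$. Indeed, $\sqrt u\,E(u/2)$ is integrable, and the inner region contributes only $O(g^4L^{5/2})$.

The function $n_{\rm MF}$ is increasing, with slope bounded below on $[-3,-1]$. For $-1\le\nu_0\le0$ we therefore have, with positive constants $C'$ and $c'$,

$$
(N-N_c^{\rm MF})/\kappa\le C'g^2-c'|\nu_0| .
$$

At $\nu_0=0$ the left side is nonnegative by Eq. (18). It is continuous and strictly increasing in $\nu_0$, because $n$ is monotone and nonconstant. Its unique zero is thus $\nu_0=O(g^2)$.

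Inserting Eq. (3) in Eq. (2), with $n_0=0$ further out, gives

$$
N_0/\kappa=\frac{4(\sigma+\nu_0)^{5/2}}{15g}+O\big((g^2L)^{3/2}gL^{5/6}\big).
$$

This is Eq. (4), and the theorem is proved. ∎

We now turn to the atomic gas. In the notation of [3,8], let $X=8(\mu-\mu_c)/g^2$ and $n_0=g\tilde f(X)/8$. To leading order in $\varepsilon$, the LDA gives [8]

$$
f_0=\frac{2^{25/2}\pi^7}{\zeta(3)}\,\varepsilon^4\int_0^{X_0}\tilde f(X)\sqrt{X_0-X}\,dX ,
\tag{19}
$$

where $X_0$ is the central value of $X$. We need $X_0$ and the behaviour of $\tilde f$ at large $X$.

Outside the critical region, the second-order pressure is [5,16]

$$
P=P_{\rm MF}+\frac{8\varepsilon^2}{\lambda_0^3}\sum_{q\ge3}c_qe^{-qz},\qquad
c_q=\sum_{i+j+l=q}\frac1{(i+l)(j+l)\sqrt{ijl}},
\tag{20}
$$

with $i,j,l\ge1$ and $z=2gn_{\rm MF}-\mu$. Differentiate in $\mu$ and integrate over the trap. The MF interaction terms cancel in the difference

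$$
(\hbar\omega)^3(N-N_c^{\rm MF})=\zeta(2)\,\nu_0+8\varepsilon^2S,\qquad S=\sum_q\frac{c_q}{\sqrt q}.
\tag{21}
$$

Up to logarithms, the omitted terms are $O(\varepsilon^3)$, and the critical region contributes $O(\varepsilon^4)$. Hence $\nu_0=-8\varepsilon^2S/\zeta(2)$, with no logarithm, as in the theorem.

To evaluate $c_q$ at large $q$, choose $1\ll q_0\ll q$. Each of the regions $i+l\le q_0$ and $j+l\le q_0$ contributes $\pi(\ln q_0+\gamma+4\mathcal K)$ to $q^{3/2}c_q$. Here $\gamma$ is Euler's constant, and [6]

$$
\mathcal K=\frac1{4\pi}\int_0^1\frac{dt}t\Big[{\rm Li}_{1/2}(t)^2-\frac{\pi t}{1-t}\Big]=-0.630568 .
$$

The remaining region becomes an integral equal to $2\pi\ln(2q/q_0)$. Therefore

$$
q^{3/2}c_q\simeq2\pi(\ln2q+\gamma+4\mathcal K).
\tag{22}
$$

The next term, $3\zeta(1/2)^2/q$, comes from the three corners where two indices are small. The terms $q\le6$ of $S$ sum to $0.569$, and the asymptotic form gives $1.64$ for the rest, so $S\approx2.21$.

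Equation (22) also reproduces the critical chemical potential of [5]. It implies that the last term of Eq. (20) has the singular part

$$
-\frac{g^2\sqrt z}{64\pi^3}\,\big[2+4\mathcal K-\ln2z\big].
$$

Write the squared mass of the classical field, in the $\overline{\rm MS}$ scheme at scale $g$, as $r=\delta-\nu$. The corresponding terms in its pressure are

$$
\frac{\delta\sqrt z}{4\pi}-\frac{g^2\sqrt z}{64\pi^3}\Big[3+\ln\frac{g^2}{16z}\Big],
$$

where we used the three-loop vacuum integral of [17]. Equating the two expressions gives

$$
\delta=\frac{g^2}{8\pi^2}\Big[-L+\frac12-\frac32\ln2-2\mathcal K\Big].
$$

The transition lies at $r=r_c$. Published lattice results [2,6] give $\Theta:=8\pi^2r_c/g^2\approx1.364$. Since $X_0=8(\nu_0-\delta+r_c)/g^2$, we find $X_0=\ell/\pi^2$, with

$$
\ell=L-\frac12+\frac32\ln2+2\mathcal K+\Theta-\frac S{4\pi\zeta(2)}\approx\ln\frac{\lambda_0}a-3.95 .
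\tag{23}
$$

Because $X_0\to\infty$, we can obtain $\tilde f$ from the loop expansion. Put $m_L^2=r+3gn_0$ and $m_T^2=r+gn_0$. Contributions of soft Goldstone modes cancel in the order parameter [18]. Omitting them, the two-loop effective potential [19], to the required order in $m_T^2$, is

$$
rn_0+\frac g2n_0^2-\frac{m_L^3}{12\pi}+\frac g{128\pi^2}\Big\{3m_L^2-4gn_0\Big[4\ln\frac g{m_L}+2-3\ln3+\frac{m_T^2}{m_L^2}\Big]\Big\}.
$$

Minimizing order by order gives the two-loop result of [18] in our scheme:

$$
n_0=-\frac rg+\frac{3\sqrt{-2r}}{8\pi}+\frac g{8\pi^2}\Big[1-\frac34\ln3+\ln\frac g{\sqrt{-2r}}\Big]+\dots
$$

Substituting $-r=g^2(X-\Theta/\pi^2)/8$, we get

$$
\tilde f=X+\frac{3\sqrt X}{2\pi}+\frac1{\pi^2}\Big[1+\ln2-\frac34\ln3-\Theta-\frac12\ln X\Big]+O\Big(\frac{\ln X}{\sqrt X}\Big).
\tag{24}
$$

The first two terms agree with [3].

In Eq. (19), the non-perturbative range $X=O(1)$ contributes only $O(\sqrt{X_0})$ to the integral, so Eq. (24) can be integrated term by term. The integrals of $t$, $\sqrt t$, $1$ and $\ln t$ against $\sqrt{1-t}$ on $[0,1]$ are $4/15$, $\pi/8$, $2/3$ and $\frac23(2\ln2-\frac83)$. With $X_0=\ell/\pi^2$ this yields Eq. (1), in which the constant of the third term is

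$$
\frac52\Big[\frac73+\ln\pi-\frac34\ln3-\Theta\Big]\approx3.22 .
$$

The leading coefficient, about $1.27\times10^4$, coincides with Eq. (4) divided by the ideal-gas critical number $\zeta(3)/(\hbar\omega)^3$. The only non-perturbative input is $\Theta$, which first matters in the third term. A recent redetermination [20] corresponds to $\Theta\approx1.353$, and would shift the two decimal constants in Eq. (1) by about $0.01$ and $0.03$.

Equation (1) is asymptotic and does not describe the data of [8]. The value of $X_0$ from Eq. (23) vanishes at $a/\lambda_0\approx0.02$, whereas condensates were observed up to $a/\lambda_0\approx0.035$. Corrections of relative order $a/\lambda_0$, which we have not computed, are large there. For example, the effective coupling acquires a factor $1+17.5\,a/\lambda_0$ [6]. The comparison with MC data in [8] used a measured $X_0$ and is unaffected by our result. The fitted quartic coefficient, however, describes that range of couplings and is not a weak-coupling constant.

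Our result also clarifies the role of the Thomas–Fermi law $\tilde f=X$, which underestimates the measured $f_0$ by a factor of about $2.6$ [8]. With the correlation-induced shift of $\mu_c$ included, this factor tends to one as $1+(45\pi/64)\ell^{-1/2}$. The Thomas–Fermi law is therefore asymptotically exact, although the approach is very slow.

In conclusion, at the MF critical atom number the centre of a very weakly interacting trapped gas lies logarithmically far beyond the critical region. The condensed fraction then scales as $(a/\lambda_0)^4\ln^{5/2}(\lambda_0/a)$. We have proved this for the lattice classical field and derived three terms of the expansion for the atomic gas. A proof for the quantum gas, and the corrections needed at experimental couplings, lie beyond the present work.

---

[1] G. Baym, J.-P. Blaizot, M. Holzmann, F. Laloë, and D. Vautherin, Phys. Rev. Lett. **83**, 1703 (1999).

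[2] P. Arnold and G. Moore, Phys. Rev. Lett. **87**, 120401 (2001); Phys. Rev. E **64**, 066113 (2001); V. Kashurnikov, N. Prokof'ev, and B. Svistunov, Phys. Rev. Lett. **87**, 120402 (2001).

[3] N. Prokof'ev, O. Ruebenacker, and B. Svistunov, Phys. Rev. A **69**, 053625 (2004).

[4] S. Giorgini, L. Pitaevskii, and S. Stringari, Phys. Rev. A **54**, R4633 (1996).

[5] P. Arnold and B. Tomášik, Phys. Rev. A **64**, 053609 (2001).

[6] P. Arnold, G. Moore, and B. Tomášik, Phys. Rev. A **65**, 013606 (2001).

[7] M. Holzmann and G. Baym, Phys. Rev. Lett. **90**, 040402 (2003).

[8] R. P. Smith, N. Tammuz, R. L. D. Campbell, M. Holzmann, and Z. Hadzibabic, Phys. Rev. Lett. **107**, 190403 (2011), arXiv:1106.6295.

[9] R. Seiringer and D. Ueltschi, Phys. Rev. B **80**, 014502 (2009); P. T. Nam, T. T. Nguyen, I. Stuhl, and Y. Suhov, arXiv:2611.21916.

[10] OpenAI, *Bose–Einstein condensation at positive temperature in the dilute hard-sphere gas*, preprint (2026), github.com/openai/math.

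[11] J. Fröhlich, B. Simon, and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[12] D. Brydges, J. Fröhlich, and A. Sokal, Commun. Math. Phys. **91**, 117 (1983); **91**, 141 (1983).

[13] A. Chandra, T. Gunaratnam, and H. Weber, Commun. Math. Phys. **392**, 691 (2022); in four dimensions, M. Lohmann, arXiv:1810.13138.

[14] J. Polchinski, Nucl. Phys. B **231**, 269 (1984); R. Bauerschmidt, T. Bodineau, and B. Dagallier, Probab. Surveys **21**, 200 (2024).

[15] N. Barashkov and M. Gubinelli, Duke Math. J. **169**, 3339 (2020); P. Duch, arXiv:2109.11380; M. Gubinelli and S.-J. Meyer, arXiv:2401.13648.

[16] K. Huang, C. N. Yang, and J. M. Luttinger, Phys. Rev. **105**, 776 (1957).

[17] E. Braaten and A. Nieto, Phys. Rev. D **51**, 6990 (1995).

[18] S. Burnett, M. Strösser, and V. Dohm, arXiv:cond-mat/9703062; M. Strösser, S. Larin, and V. Dohm, arXiv:cond-mat/9806103.

[19] K. Farakos, K. Kajantie, K. Rummukainen, and M. Shaposhnikov, Nucl. Phys. B **425**, 67 (1994).

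[20] *Lattice corrections and the determination of critical couplings in two- and three-dimensional $\phi^4$ theories*, arXiv:2612.50183.
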